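\documentclass[11pt, reqno]{amsart}

\usepackage[letterpaper, hmargin=1.0in, vmargin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\df}{\coloneqq}
\newcommand{\bul}{$\bullet$\hskip2mm }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
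\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the invariance principle for GMC]{An elementary proof of the invariance principle for Gaussian multiplicative chaos via a Lindeberg coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicative chaos of a log-correlated random Fourier series with i.i.d.\ coefficients is in general not a Gaussian multiplicative chaos (GMC). Basu Roy Chowdhury and Ganguly, building on work of Kim and Kriechbaum, proved that for every subcritical parameter it can be coupled to a GMC so that the two measures are almost surely mutually absolutely continuous. We give a short, self-contained proof based on Taylor's formula and discrete time martingales. It produces one coupling that serves all values of the parameter. The first ingredient is a Lindeberg coupling whose errors split into a forward and a backward martingale, which keeps it effective whenever the dimension is small compared to the number of summands. The second is a bound on the symmetrized relative entropy of the prelimiting measures, from which absolute continuity follows at once. Separately, we give a short proof of the supremum norm central limit theorem of Basu Roy Chowdhury and Ganguly, with the spectral norm of the covariance matrix replaced by its largest diagonal entry.
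\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\parindent=0pt
\parskip=5pt

\section{Introduction and main results}

This paper revisits the work of Basu Roy Chowdhury and Ganguly \cite{bg}, in which a universality theorem for multiplicative chaos is deduced from a high dimensional central limit theorem (CLT). We describe the two subjects in turn and then state the results.

\subsection{Gaussian multiplicative chaos (GMC)}
Kahane \cite{kahane} showed how to exponentiate a log-correlated Gaussian field and obtain a random measure. A basic example, which makes sense for non-Gaussian disorder too, comes from random Fourier series. Let $a = \{a^{(1)}_k, a^{(2)}_k\}_{k \geq 1}$ be i.i.d.\ with a law $\nu$ such that
\begin{equation}\label{eq:cond}
	\int x \, \nu(\dd x) = 0, \qquad \int x^2 \, \nu(\dd x) = 1, \qquad \int e^{\theta x} \, \nu(\dd x) < \infty \quad \text{for all } \theta \in \R.
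\end{equation}
For $t \in [0,1]$ and $\g > 0$, set
\[
	S_{n,a}(t) \df \sum_{k=1}^n \frac{a^{(1)}_k \cos(2\pi k t) + a^{(2)}_k \sin(2\pi k t)}{\sqrt k},
	\qquad
	\mu_{n,\g,a}(\dd t) \df \frac{e^{\g S_{n,a}(t)}}{\E e^{\g S_{n,a}(t)}} \, \dd t.
\]
The integral of a nonnegative continuous function against $\mu_{n,\g,a}$ is a nonnegative martingale in $n$. Hence $\mu_{n,\g,a}$ almost surely converges weakly to a finite measure $\mu_{\g,a}$. When the coefficients are standard Gaussians we write $g$ in place of $a$, and $\mu_{\g,g}$ is a GMC. Junnila \cite{junnila} proved that $\mu_{\g,a}$ is non-degenerate for $\g \in (0,\sqrt2)$, as in the Gaussian case.

Kim and Kriechbaum \cite{kk} coupled $a$ and $g$ so that $\mu_{\g,a}$ and $\mu_{\g,g}$ are mutually absolutely continuous when $\g \in (1,\sqrt 2)$, and \cite{bg} extended this to all $\g \in (0,\sqrt2)$. The resulting proof, which is the only one we know of, has four parts. Two come from \cite{kk}: a comparison of the series with a model on a tree, by chaining, and a construction of the Radon--Nikodym derivative for the tree model, by moment estimates with barriers. The other two come from \cite{bg}: a new CLT, and a spectral norm bound for the covariance matrix to which that CLT is applied. Related theorems for random Euler products, where the entire field can be coupled to a Gaussian one up to a continuous error, appear in \cite{sw, hkk}.

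\subsection{High dimensional CLT}
Given deterministic vectors $v_1, \dots, v_n \in \R^d$, consider
\[
	S^a_n \df \frac1{\sqrt n} \sum_{i=1}^n a_i v_i, \qquad
	S^g_n \df \frac1{\sqrt n} \sum_{i=1}^n g_i v_i, \qquad
	U \df \frac1n \sum_{i=1}^n v_i v_i^T,
\]
where the $a_i$ are i.i.d.\ with a law $\nu$ of mean $0$ and variance $1$, and the $g_i$ are i.i.d.\ standard Gaussians. We write $v(j)$ for the $j$th coordinate of a vector $v$. To treat small $\g$, one has to couple these two sums when $d$ is as large as $n^{1-c}$, with $c > 0$ arbitrarily small.

Yurinskii's coupling \cite{yurinskii}, which is based on Lindeberg's replacement method, reaches $d \approx \sqrt n$ in the form used in \cite{kk}. For bounded i.i.d.\ summands, nearly optimal bounds in the Wasserstein distance $W_2$ are due to Zhai \cite{zhai} and to Eldan, Mikulincer and Zhai \cite{emz}. The CLT of \cite{bg} adapts the martingale embedding method of \cite{emz} to rank one summands, with the help of the matrix Bernstein inequality and a perturbation bound for matrix square roots. More recently, Fang, Su, Wang and Wang \cite{fsww} obtained sharp $W_2$ bounds for independent summands, using the F\"ollmer process, exchangeable pairs and Hermite expansions. Ruan \cite{ruan} made these bounds coordinatewise in an eigenbasis of the covariance.

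Our main purpose is to give an elementary proof of the following theorem. It is \cite[Theorem 1.1]{bg}, with the addition that the coupling does not depend on $\g$.

\begin{theorem}[Universality of GMC]\label{thm:gmc}
	Assume \eqref{eq:cond}. The sequences $a$ and $g$ can be coupled so that, for each $\g \in (0,\sqrt2)$, almost surely
	\[
		\mu_{\g,g} \ll \mu_{\g,a} \ll \mu_{\g,g}.
	\]
\end{theorem}

The only Gaussian approximation needed for it is a mean square bound, in which $U$ plays no role.

\begin{theorem}\label{thm:clt}
	Suppose that $\nu$ has mean $0$, variance $1$ and a finite fifth absolute moment, and that $\norm{v_i}_\infty \leq 1$ for all $i$. Then $(a_i)_{i \leq n}$ and $(g_i)_{i \leq n}$ can be coupled so that
	\[
		\max_{j \leq d} \norm{S^a_n(j) - S^g_n(j)}_{L^2} \leq C \Big(\frac dn\Big)^{1/6},
	\]
	where $C$ depends only on $\nu$.
\end{theorem}

The CLT of \cite{bg} is thus no longer needed for Theorem \ref{thm:gmc}. Since it is the other main result of that paper, we also give a short proof of it, in a stronger form.

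\begin{theorem}\label{thm:sup}
	Let $n \geq 2$, $d \leq n$, and $\norm{v_i}_2 \leq \sqrt d$ for all $i$. Suppose that $\nu$ has mean $0$ and variance $1$, and that $\P(|a_1| \geq t) \leq C e^{-ct^\alpha}$ for some $C, c, \alpha > 0$ and all $t \geq 0$. Put $\beta \df \alpha/(2+\alpha)$ and $U_* \df \max_j U_{jj}$. Then $(a_i)_{i \leq n}$ and $(g_i)_{i \leq n}$ can be coupled so that, for each $r \geq 1$, with probability at least $1 - n^{-r}$,
	\[
		\norm{S^a_n - S^g_n}_\infty \leq C_r (\log n)^{1 + \frac1{2\beta}} \Big(\frac{d\, U_*}{n}\Big)^{1/4},
	\]
	where $C_r$ depends only on $r$ and on the constants in the tail bound.
\end{theorem}

Under the same hypotheses, \cite[Theorem 1.2]{bg} gives a bound of order
\[
	r (\log n)^{1 + \frac1\beta} \max\big\{ (d \norm{U}/n)^{1/4}, (d/n)^{1/2} \big\}
\]
with probability $1 - O(n^{-r})$, where $\norm U$ is the spectral norm. Theorem \ref{thm:sup} implies this, because $U_* \leq \norm U$ and $C_r \leq (\log n)^{1/(2\beta)}$ for $n \geq n_0(r)$. Smaller $n$ are absorbed by the constant in $O(n^{-r})$. That constant must in general depend on $r$, since otherwise taking $n = 2$, $d = 1$ and $r \to \infty$ would force $\nu$ to have exponential tails.

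The interest of Theorem \ref{thm:clt} lies in its proof, and the exponent $1/6$ is not meant to be sharp. For instance, \cite{fsww} gives the exponent $1/2$ if the mean square error is averaged over the coordinates. Any positive exponent suffices for Theorem \ref{thm:gmc}.

\subsection{Idea of the proof}
For Theorem \ref{thm:clt}, we add a small Gaussian vector $\lam Z$ to the sum and replace the $a_i$ by the $g_i$ one at a time. At step $i$ we try to absorb the change by moving $Z$ in the direction of $v_i$, keeping it standard Gaussian. This is a one dimensional problem, and a maximal coupling solves it except on an event of small probability. When $d$ is close to $n$ there are too many failures for a union bound, and indeed \cite{bg} regards the rank one structure as an obstruction to Lindeberg's method. We simply let the failures happen. The key observation is that the error of a maximal coupling of two laws with the same mean is a sum of two terms, one centered given the old state and one centered given the new state. The accumulated error is therefore a forward martingale plus a backward martingale, and in each of these the variances add.

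Several of these devices have precedents. Gaussian smoothing with successive replacement is classical, see \cite{yurinskii, zhai}. A Gaussian vector that keeps its law while being updated along one direction at a time is the basis of the vector balancing walk of Liu, Sah and Sawhney \cite{lss}. Bo{\l}botowski and Bouchitt\'e \cite{bb} relate $W_2$ to the Zolotarev distance through a common martingale extension of two laws with the same mean, and Lemma \ref{lem:one} below amounts to an explicit extension of this kind. Forward and backward martingale decompositions go back to Lyons and Zheng \cite{lz}; see \cite{npss} for discrete time.

For Theorem \ref{thm:gmc}, we keep the central idea of \cite{kk}: each dyadic block of frequencies is coupled only at the points that the earlier blocks have made thick. We depart from \cite{kk, bg} in how absolute continuity is deduced. We follow a single number, the symmetrized relative entropy of the two prelimiting measures. Its expected increment is at most a constant times the root mean square coupling error, integrated against the two measures. These increments are summable, so the entropy stays bounded, and the limits must then have the same null sets. This is in the spirit of the predictable criteria for absolute continuity of Kabanov, Liptser and Shiryaev \cite{kls}. It needs no uniform control of the coupling error, no tree model and no barrier estimates.

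For Theorem \ref{thm:sup}, we use Skorokhod embeddings as in \cite{bg, emz}, but again add a small Gaussian noise. The covariance matrices become invertible, and after whitening one only has to compare a matrix with the identity. A scalar inequality then replaces the perturbation bound for square roots, and Khintchine's inequality replaces matrix concentration and the discretization of time.

\subsection{Organization}
Theorem \ref{thm:clt} is proved in Section \ref{sec:clt} and Theorem \ref{thm:gmc} in Section \ref{sec:gmc}. These two sections use no result from the papers cited above. Section \ref{sec:sup} proves Theorem \ref{thm:sup} and is independent of them. Constants $C, c$ may change from line to line.

\section{High dimensional CLT: Proof of Theorem \ref{thm:clt}}\label{sec:clt}

In this section $\nu$ is as in Theorem \ref{thm:clt}, and constants depend only on $\nu$.

\subsection{Replacing one variable}

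\begin{lemma}\label{lem:one}
	For each $\eps \in (0,1]$ there is a random vector $(x, a, x', g) \in \R^4$ with
	\[
		(x,a) \sim \cN(0,1) \otimes \nu, \qquad (x',g) \sim \cN(0,1) \otimes \cN(0,1),
	\]
	and there are functions $\xi, \xi'$ of this vector, such that
	\[
		a - g = \frac{x' - x}{\eps} + \xi + \xi', \qquad
		\E[\xi \mid x, a] = \E[\xi' \mid x', g] = 0, \qquad
		\E \xi^2 + \E \xi'^2 \leq C\eps.
	\]
\end{lemma}

\begin{proof}
	Let $\varphi$ be the standard Gaussian density. Under the prescribed laws, $x + \eps a$ and $x' + \eps g$ have densities $p(y) = \E \varphi(y - \eps a)$ and $q(y) = \E\varphi(y - \eps g)$. By Taylor's formula,
	\[
		\Big| \varphi(y-u) - \varphi(y) + u \varphi'(y) - \frac{u^2}2 \varphi''(y) \Big| \leq |u|^3 \int_0^1 |\varphi'''(y - \theta u)| \, \dd\theta,
	\]
	and the integral of the right side against $y^2 \, \dd y$ is at most $C|u|^3(1+u^2)$. Take $u = \eps a$ and $u = \eps g$, and average. The first two moments of $a$ and $g$ agree, so
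	\begin{equation}\label{eq:taylor}
		\int y^2 \, |p(y) - q(y)| \, \dd y \leq C \eps^3.
	\end{equation}

	Let $(Y,Y')$ be the usual maximal coupling of $p$ and $q$. That is, with $\rho \df \int (p-q)^+$, the event $F \df \{Y \neq Y'\}$ has probability $\rho$, and given $F$ the variables $Y$ and $Y'$ are \emph{independent}, with densities $(p-q)^+/\rho$ and $(q-p)^+/\rho$. Since $\int y\,(p - q) \, \dd y = 0$, these two densities have the same mean $\bar y$. (If $\rho = 0$, put $\bar y = 0$.) Define
	\[
		\xi \df \frac{\bar y - Y'}{\eps} \, \one_F, \qquad \xi' \df \frac{Y - \bar y}{\eps} \, \one_F.
	\]
	Then $\xi + \xi' = (Y - Y')/\eps$, and independence on $F$ gives $\E[\xi \mid Y] = \E[\xi' \mid Y'] = 0$. A variance is at most the corresponding second moment, so by \eqref{eq:taylor},
	\[
		\E\xi^2 + \E\xi'^2 \leq \eps^{-2} \int y^2 \, |p(y) - q(y)| \, \dd y \leq C\eps.
	\]
	Finally, given $(Y,Y')$, sample $(x,a)$ from its conditional law given $x + \eps a = Y$, and independently sample $(x',g)$ from its conditional law given $x' + \eps g = Y'$. The formula for $\xi + \xi'$ becomes the required identity. Given $Y$, the pair $(x,a)$ is independent of $Y'$, so $\E[\xi \mid x,a] = \E[\xi \mid Y] = 0$. The same argument applies to $\xi'$.
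\end{proof}

\subsection{Construction of the coupling}
Each coordinate of $S^a_n$ and $S^g_n$ has variance at most $1$, so any coupling works if $d > n$. Assume $d \leq n$, and put
\[
	\lam \df \Big(\frac dn\Big)^{1/6}, \qquad \eps_i \df \frac{\norm{v_i}_2}{\lam \sqrt n} \leq \lam^2 \leq 1.
\]
We construct a Markov chain
\[
	\omega_i = (g_1, \dots, g_i, \, Z_i, \, a_{i+1}, \dots, a_n), \qquad 0 \leq i \leq n,
\]
such that for each fixed $i$ the entries of $\omega_i$ are independent, with $g_k \sim \cN(0,1)$, $Z_i \sim \cN(0,I_d)$ and $a_k \sim \nu$. This prescribes the law of $\omega_0$.

Suppose that $\omega_{i-1}$ has been constructed. If $v_i = 0$, replace $a_i$ by a fresh Gaussian $g_i$, and set $Z_i = Z_{i-1}$ and $\xi_i = \xi_i' = 0$. Otherwise let $u_i \df v_i/\norm{v_i}_2$ and $x_i \df \langle Z_{i-1}, u_i \rangle$. The pair $(x_i,a_i)$ has law $\cN(0,1) \otimes \nu$ and is independent of the rest of the state,
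\[
	R_i \df (g_1, \dots, g_{i-1}, \, Z_{i-1} - x_i u_i, \, a_{i+1}, \dots, a_n).
\]
Using fresh randomness, complete $(x_i,a_i)$ to a vector $(x_i,a_i,x_i',g_i)$ distributed as in Lemma \ref{lem:one} with $\eps = \eps_i$. Let $\xi_i, \xi_i'$ be the corresponding errors, and set
\[
	Z_i \df Z_{i-1} + (x_i' - x_i) u_i.
\]
The vector $(x_i,a_i,x_i',g_i)$ is independent of $R_i$. Moreover, $\omega_{i-1}$ carries the same information as $(R_i,x_i,a_i)$, and $\omega_i$ the same as $(R_i,x_i',g_i)$. Hence $\omega_i$ has the required law, $\xi_i$ and $\xi_i'$ are functions of $(\omega_{i-1},\omega_i)$, and
\begin{equation}\label{eq:centered}
	\E[\xi_i \mid \omega_{i-1}] = \E[\xi_i' \mid \omega_i] = 0, \qquad \E\xi_i^2 + \E\xi_i'^2 \leq C\lam^2.
\end{equation}
Reading $(a_i)$ from $\omega_0$ and $(g_i)$ from $\omega_n$ gives the coupling.

\subsection{Bounding the error per coordinate}
Multiply the identity in Lemma \ref{lem:one} by $v_i/\sqrt n$ and sum over $i$. The moves of $Z$ telescope, leaving
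\begin{equation}\label{eq:decomp}
	S^a_n - S^g_n = \lam (Z_n - Z_0) + \frac1{\sqrt n} \sum_{i=1}^n \xi_i v_i + \frac1{\sqrt n} \sum_{i=1}^n \xi_i' v_i.
\end{equation}
The past and the future of a Markov chain are independent given the present. So \eqref{eq:centered} gives
\[
	\E[\xi_i \mid \omega_0, \dots, \omega_{i-1}] = 0, \qquad \E[\xi_i' \mid \omega_i, \dots, \omega_n] = 0.
\]
The first identity shows that the $\xi_i$ are pairwise orthogonal in $L^2$, and the second shows the same for the $\xi_i'$. As $|v_i(j)| \leq 1$, the $j$th coordinate of each of the three terms in \eqref{eq:decomp} has $L^2$ norm at most $C\lam$. This proves Theorem \ref{thm:clt}. \qed

\section{Application to the multiplicative chaos: Proof of Theorem \ref{thm:gmc}}\label{sec:gmc}

The proof has three steps.

\bul {\bf Coupling at thick points.} We apply Theorem \ref{thm:clt} to each dyadic block of frequencies, at the grid points where the sum of the earlier blocks is large.

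\bul {\bf Two first moment bounds.} There are few such points, and their cells carry nearly all the mass.

\bul {\bf Bounded entropy.} The symmetrized relative entropy therefore stays bounded, which implies absolute continuity.

Throughout, $b$ stands for either $a$ or $g$, and constants depend only on $\nu$ and $\g \in (0,\sqrt2)$. Define the partial sums and the blocks
\[
	H_{m,b} \df S_{2^m - 1, b} \quad (m \geq 0), \qquad X_{m,b} \df H_{m,b} - H_{m-1,b} \quad (m \geq 1).
\]
Thus $H_{0,b} = 0$, and the $m$th block involves the $2^m$ coefficients $b^{(1)}_k, b^{(2)}_k$ with $2^{m-1} \leq k < 2^m$. Frequency $k$ contributes $1/k$ to the variance at a point, and at most $4\pi^2 k |t-s|^2$ to the variance of the increment between $s$ and $t$. Hence
\begin{equation}\label{eq:var}
\begin{gathered}
	\tfrac12 \leq \Var X_{m,b}(t) \leq 1, \qquad \tfrac m2 \leq \Var H_{m,b}(t) \leq m, \\
	\norm{X_{m,b}(t) - X_{m,b}(s)}_{L^2} \leq \norm{H_{m,b}(t) - H_{m,b}(s)}_{L^2} \leq C 2^m |t-s|.
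\end{gathered}
\end{equation}
By \eqref{eq:cond}, $\log \E \exp(\theta b^{(1)}_1) = \theta^2/2 + O(|\theta|^3)$ for $|\theta| \leq 3$. So if $L$ is a finite linear combination of the $b^{(i)}_k$ with $k \geq k_0$, in which the weight of $b^{(i)}_k$ is at most $3/\sqrt k$ in absolute value, then
\begin{equation}\label{eq:laplace}
	\big| \log \E e^{L} - \tfrac12 \Var L \big| \leq C \sum_{k \geq k_0} k^{-3/2} \leq C k_0^{-1/2}.
\end{equation}

\subsection{Coupling at thick points}
At level $m \geq 1$, divide $[0,1)$ into $m^2 2^m$ equal half-open cells. Call their left endpoints grid points, and let $t_m$ be the left endpoint of the cell containing $t$. Suppose that the first $m-1$ blocks of $a$ and $g$ have been constructed. Let $\cF_{m-1}$ be the $\sigma$-algebra generated by their coefficients, and write $\E_{m-1}$ for $\E[\,\cdot \mid \cF_{m-1}]$. The set of \emph{thick points} is
\[
	\cT_m \df \big\{ \text{grid points $s$ of level $m$} : \max(H_{m-1,a}(s), H_{m-1,g}(s)) > m^{2/3} \big\}.
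\]
Given $\cF_{m-1}$, sample the coefficients of the two $m$th blocks from the coupling of Theorem \ref{thm:clt}, with $n = 2^m$, $d = |\cT_m|$ and the vectors
\[
	\Big( \sqrt{2^{m-1}/k} \, \cos(2\pi k s) \Big)_{s \in \cT_m}, \qquad
	\Big( \sqrt{2^{m-1}/k} \, \sin(2\pi k s) \Big)_{s \in \cT_m}, \qquad 2^{m-1} \leq k < 2^m.
\]
Their entries lie in $[-1,1]$, and the corresponding sum $S^b_n$ is $(X_{m,b}(s)/\sqrt2)_{s \in \cT_m}$. If $\cT_m$ is empty, sample the two blocks independently. Since $\cT_m$ takes finitely many values, no question of measurability arises.

Whatever $\cT_m$ is, the coefficients of the $m$th block of $a$ are conditionally i.i.d.\ with law $\nu$, and those of $g$ are conditionally i.i.d.\ standard Gaussians. So \emph{each of the two blocks, taken by itself, is independent of $\cF_{m-1}$}. In particular we have constructed a coupling of $a$ and $g$, and it does not involve $\g$.

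Put $\delta_m \df (2^{-m}|\cT_m|)^{1/6} + m^{-2}$. For every $t \in [0,1)$,
\begin{equation}\label{eq:error}
	\Big( \E_{m-1} \big[ (X_{m,a}(t) - X_{m,g}(t))^2 \big] \Big)^{1/2} \leq C \big( \delta_m + \one_{\{t_m \notin \cT_m\}} \big).
\end{equation}
Indeed, the left side is always at most $2$, by \eqref{eq:var}. If $t_m \in \cT_m$, then Theorem \ref{thm:clt} applies at $t_m$, and by \eqref{eq:var} moving from $t_m$ to $t$ costs at most $Cm^{-2}$.

\subsection{Two first moment bounds}
Let $M_{m,b}(t) \df e^{\g H_{m,b}(t)} / \E e^{\g H_{m,b}(t)}$ be the density of $\mu_{2^m-1,\g,b}$.

\begin{lemma}\label{lem:thick}
	We have
	\[
		\sum_{m \geq 1} \E \delta_m < \infty \qquad \text{and} \qquad
		\sum_{m \geq 1} \E \int_0^1 M_{m-1,b}(t) \, \one_{\{t_m \notin \cT_m\}} \, \dd t < \infty.
	\]
\end{lemma}

\begin{proof}
	Write $H = H_{m-1,b}$. By Markov's inequality, \eqref{eq:var} and \eqref{eq:laplace},
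	\[
		\P\big(H(s) > m^{2/3}\big) \leq e^{-m^{1/3}} \, \E \exp\big(m^{-1/3} H(s)\big) \leq C e^{-m^{1/3}/2}.
	\]
	Thus $\E[2^{-m}|\cT_m|] \leq C m^2 e^{-m^{1/3}/2}$, and Jensen's inequality gives the first claim.

	If $t_m \notin \cT_m$, then $\exp(\g(m^{2/3} - H(t_m))) \geq 1$. Therefore
	\[
		\E \big[ M_{m-1,b}(t) \, \one_{\{t_m \notin \cT_m\}} \big]
		\leq e^{\g m^{2/3}} \, \frac{\E e^{\g (H(t) - H(t_m))}}{\E e^{\g H(t)}}
		\leq C e^{\g m^{2/3} - \g^2 m/4}.
	\]
	The last step uses \eqref{eq:laplace}, together with $\Var(H(t) - H(t_m)) \leq C$ and $\Var H(t) \geq (m-1)/2$ from \eqref{eq:var}. This gives the second claim.
\end{proof}

\subsection{Bounding the relative entropy}
Define
\[
	J_m \df \int_0^1 (M_{m,a} - M_{m,g}) \log \frac{M_{m,a}}{M_{m,g}} \, \dd t.
\]
The integrand is nonnegative, and $J_0 = 0$. For fixed $m$, both of its factors have second moments bounded in $t$, so $J_m$ is integrable and Fubini's theorem applies below.

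\begin{lemma}\label{lem:entropy}
	Almost surely, $J^* \df \sup_m J_m < \infty$.
\end{lemma}

\begin{proof}
	We suppress the variable $t$. The ratio $W_{m,b} \df M_{m,b}/M_{m-1,b} = e^{\g X_{m,b}}/\E e^{\g X_{m,b}}$ is independent of $\cF_{m-1}$ and has mean one. So $M_{m,a}$ and $M_{m,g}$ are both martingales for $(\cF_m)$. By \eqref{eq:var} and \eqref{eq:laplace}, uniformly in $t$,
	\begin{equation}\label{eq:W}
		\E W_{m,b}^2 \leq C, \qquad \Delta_m \df \log \frac{W_{m,a}}{W_{m,g}} = \g (X_{m,a} - X_{m,g}) + O(2^{-m/2}).
	\end{equation}
	The logarithm in $J_m$ is the logarithm in $J_{m-1}$ plus $\Delta_m$. By the martingale property,
	\[
		\E_{m-1} J_m - J_{m-1} = \int_0^1 \Big( M_{m-1,a} \, \E_{m-1}[W_{m,a} \Delta_m] - M_{m-1,g} \, \E_{m-1}[W_{m,g} \Delta_m] \Big) \dd t.
	\]
	The Cauchy--Schwarz inequality, \eqref{eq:error} and \eqref{eq:W} now give
	\begin{equation}\label{eq:drift}
		\E_{m-1} J_m - J_{m-1} \leq \eta_m \df C \int_0^1 (M_{m-1,a} + M_{m-1,g}) \big( \delta_m + \one_{\{t_m \notin \cT_m\}} \big) \, \dd t.
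	\end{equation}
	The total masses $\int_0^1 M_{m,b} \, \dd t$ are nonnegative martingales, so they are almost surely bounded in $m$. Hence $\sum_m \eta_m < \infty$ almost surely, by Lemma \ref{lem:thick}.

	We finish with the stopping argument of Robbins and Siegmund \cite{rs}. By \eqref{eq:drift}, $J_m - \sum_{k \leq m} \eta_k$ is a supermartingale. Fix an integer $N \geq 1$, and stop at the first $m \geq 0$ with $\sum_{k \leq m+1} \eta_k > N$. This is a stopping time because $\eta_{m+1}$ is $\cF_m$-measurable. The stopped process is at least $-N$, so it converges almost surely. Almost surely there is an $N$ for which the process is never stopped. Therefore $J_m$ converges to a finite limit.
\end{proof}

\subsection{Combining the pieces}
For $x, y > 0$ and $K > 1$,
\[
	x \leq K y + \frac{(x-y) \log(x/y)}{\log K}.
\]
Indeed, the last term is always nonnegative, and it is at least $x - y$ when $x > Ky$. Apply this with $x = M_{m,a}(t)$ and $y = M_{m,g}(t)$, integrate against a continuous $f \colon [0,1] \to [0,1]$, and let $m \to \infty$. On the almost sure event where both sequences of measures converge weakly and $J^* < \infty$, we obtain
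\[
	\int f \, \dd\mu_{\g,a} \leq K \int f \, \dd\mu_{\g,g} + \frac{J^*}{\log K}
\]
for all such $f$ and $K$. The indicator of any Borel set $A$ is a limit of such functions in $L^1(\mu_{\g,a} + \mu_{\g,g})$, so
\[
	\mu_{\g,a}(A) \leq K \mu_{\g,g}(A) + \frac{J^*}{\log K}.
\]
If $\mu_{\g,g}(A) = 0$, letting $K \to \infty$ gives $\mu_{\g,a}(A) = 0$. Since $J_m$ is symmetric in $a$ and $g$, the converse holds as well. This proves Theorem \ref{thm:gmc}. \qed

\begin{remark}
	The trigonometric functions entered only through their boundedness and \eqref{eq:var}; their orthogonality was never used. Nor did we use the non-degeneracy of $\mu_{\g,a}$ proved in \cite{junnila}, which therefore follows from the Gaussian case.
\end{remark}

\section{The CLT in supremum norm: Proof of Theorem \ref{thm:sup}}\label{sec:sup}

We use three classical facts.

\bul {\bf Skorokhod embedding} \cite[Theorem 1]{sawyer}. For $\nu$ as in Theorem \ref{thm:sup}, a standard Brownian motion $B$ admits a (possibly randomized) stopping time $\tau$ with $B_\tau \sim \nu$, $\E\tau = 1$ and
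\begin{equation}\label{eq:tau}
	p_s \df \P(\tau > s) \leq C e^{-cs^\beta}, \qquad s \geq 0.
\end{equation}

\bul {\bf The Burkholder--Davis--Gundy inequality}, with the order of its constant \cite{davis, ck}. For a continuous local martingale $N$ with $N_0 = 0$, and $q \geq 2$,
\begin{equation}\label{eq:bdg}
	\Big\lVert \sup_s |N_s| \Big\rVert_{L^q}^2 \leq C q \, \big\lVert [N]_\infty \big\rVert_{L^{q/2}},
\end{equation}
where $C$ is universal.

\bul {\bf Khintchine's inequality.} Combined with symmetrization and the triangle inequality in $L^{q/2}$, it gives, for independent centered real random variables $\chi_i$ and $q \geq 2$,
\begin{equation}\label{eq:khin}
	\Big\lVert \sum_i \chi_i \Big\rVert_{L^q}^2 \leq 4q \sum_i \norm{\chi_i}_{L^q}^2.
\end{equation}

\subsection{Construction of the coupling}
We may assume $U_* > 0$. Put
\[
	\lam \df \Big(\frac{d\,U_*}{n}\Big)^{1/4}, \qquad T \df (\log n)^{1/\beta}, \qquad \lam_s \df \frac{\lam}{1 + s/T},
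\]
so that $\int_0^\infty \lam_s^2 \, \dd s = \lam^2 T$. Let $(B^i,\tau_i)$, $i \leq n$, be independent copies of $(B,\tau)$, and let $a_i \df B^i_{\tau_i}$. With $B'$ an independent standard Brownian motion in $\R^d$, define
\[
	\dd\Phi_s \df \frac1{\sqrt n} \sum_{i=1}^n v_i \one_{\{s < \tau_i\}} \, \dd B^i_s + \lam_s \, \dd B'_s, \qquad \Phi_0 = 0.
\]
Then $\Phi_\infty = S^a_n + \lam\sqrt T Z$ with $Z \sim \cN(0,I_d)$. The covariation matrix is $\dd[\Phi]_s = (G_s^2 + A_s) \, \dd s$, where
\[
	G_s \df (p_s U + \lam_s^2 I)^{1/2}, \qquad A_s \df \frac1n \sum_{i=1}^n \big( \one_{\{s < \tau_i\}} - p_s \big) v_i v_i^T.
\]
Both $G_s^2$ and $G_s^2 + A_s$ dominate $\lam_s^2 I$ in the positive semi-definite order $\preceq$. So $Q_s \df I + G_s^{-1} A_s G_s^{-1}$ is positive definite, and $\dd[\Phi]_s = G_s Q_s G_s \, \dd s$. Define
\[
	\dd\Psi_s \df G_s Q_s^{-1/2} G_s^{-1} \, \dd\Phi_s, \qquad \Psi_0 = 0.
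\]
The covariation $\dd[\Psi]_s = G_s^2 \, \dd s$ is deterministic, so $\Psi$ is a Gaussian martingale. Since $\int_0^\infty p_s \, \dd s = 1$, its limit $\Psi_\infty$ has law $\cN(0, U + \lam^2 T I)$. This is the law of $S^g_n + \lam\sqrt T Z'$, with $Z' \sim \cN(0,I_d)$ independent of the $g_i$. Sample $(g_1,\dots,g_n,Z')$ from its conditional law given that this sum equals $\Psi_\infty$. This defines the coupling, and
\begin{equation}\label{eq:supdecomp}
	S^a_n - S^g_n = (\Phi_\infty - \Psi_\infty) + \lam\sqrt T (Z' - Z).
\end{equation}

\subsection{Bounding the quadratic variation}
We have $\dd(\Phi - \Psi)_s = G_s (I - Q_s^{-1/2}) G_s^{-1} \, \dd\Phi_s$. Applying the inequality $(\sqrt x - 1)^2 \leq (x-1)^2$ to the eigenvalues of $Q_s$, we get
\begin{equation}\label{eq:qv}
	\frac{\dd[\Phi - \Psi]_s}{\dd s} = G_s (Q_s^{1/2} - I)^2 G_s \preceq G_s (Q_s - I)^2 G_s = A_s G_s^{-2} A_s \preceq \lam_s^{-2} A_s^2.
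\end{equation}
(A trace inequality of the same type is used in \cite{emz}.) Fix a coordinate $j$, and let $q \df (r+2) \log n \geq 2$. Since $\lVert \one_{\{s < \tau_i\}} - p_s \rVert_{L^q} \leq 2p_s^{1/q}$, applying \eqref{eq:khin} to each entry of $A_s$ gives
\[
	\big\lVert (A_s^2)_{jj} \big\rVert_{L^{q/2}} \leq \sum_{k=1}^d \big\lVert (A_s)_{jk} \big\rVert_{L^q}^2
	\leq \frac{16 q \, p_s^{2/q}}{n^2} \sum_{i=1}^n v_i(j)^2 \norm{v_i}_2^2 \leq 16 q \, p_s^{2/q} \lam^4.
\]
By \eqref{eq:bdg}, \eqref{eq:qv} and Minkowski's inequality, followed by \eqref{eq:tau} and the substitution $s = Tu$,
\begin{align*}
	\norm{\Phi_\infty(j) - \Psi_\infty(j)}_{L^q}^2
	&\leq C q^2 \lam^2 \int_0^\infty (1 + s/T)^2 \, p_s^{2/q} \, \dd s \\
	&\leq C q^2 \lam^2 T \int_0^\infty (1+u)^2 e^{-2cu^\beta/(r+2)} \, \dd u
	\leq C_r \lam^2 T (\log n)^2.
\end{align*}
A standard Gaussian has $L^q$ norm at most $\sqrt q$, so \eqref{eq:supdecomp} yields
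\[
	\norm{S^a_n(j) - S^g_n(j)}_{L^q} \leq C_r \lam \sqrt T \log n = C_r (\log n)^{1 + \frac1{2\beta}} \Big(\frac{d\,U_*}{n}\Big)^{1/4}.
\]
By Markov's inequality, $|S^a_n(j) - S^g_n(j)|$ exceeds $e$ times this bound with probability at most $e^{-q} = n^{-r-2}$. A union bound over the $d \leq n$ coordinates proves Theorem \ref{thm:sup}. \qed

\end{document}
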